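\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Fillings of unit cotangent bundles]{Symplectic fillings of unit
cotangent bundles with arbitrary fundamental group}
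\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the homology of all symplectically aspherical fillings of
$ST^*L$ for a class of manifolds $L$ that contains every closed oriented
manifold of odd dimension $n\geq 5$ after one connected sum with
$S^2\times S^{n-2}$. When $\chi(L)=0$ we find the homotopy type up to a
plus construction, and for many fundamental groups the diffeomorphism type.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a closed, connected manifold of dimension~$n$. Its unit
cotangent bundle $M=ST^*L$ carries a canonical contact structure, which is
filled by the disc bundle $DT^*L$. By a \emph{filling} we mean a connected
strong symplectic filling $(W,\omega)$. It is called \emph{symplectically
aspherical} if $\omega$ vanishes on $\pi_2(W)$. Some condition of this kind
is needed for uniqueness, since any filling can be blown up.

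One would like to know for which $L$ the disc bundle is the only
symplectically aspherical filling. Among surfaces, this is so for the
sphere and the torus, by work of McDuff~\cite{mcdu90} and
Wendl~\cite{wend10}. For oriented surfaces of higher genus, exact fillings
have standard homology, but there are many other minimal
fillings~\cite{lmy17,geze24}.

In higher dimensions, uniqueness has been shown for some very symmetric
manifolds, such as tori and odd-dimensional spheres. We prove that a
modification of $L$ inside a ball is enough, whatever the rest of $L$ looks
like.

\begin{thm}
\label{thm:stable}
Let $N$ be any closed, connected, oriented manifold of odd dimension
$n\geq 5$, and set $L=N\#(S^2\times S^{n-2})$. Then every symplectically
aspherical filling of $ST^*L$ is homotopy equivalent to $L$ or to a plus
construction on~$L$. If $\pi_1(N)$ is free or free abelian, every such
filling is diffeomorphic to $DT^*L$.
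\end{thm}

\begin{rem}
Given a perfect normal subgroup $P\subset\pi_1(L)$, Quillen's plus
construction $L\to L^+_P$ is the map, unique up to homotopy equivalence,
that induces the quotient map $\pi_1(L)\to\pi_1(L)/P$ and an isomorphism on
homology with coefficients in $\Z[\pi_1(L)/P]$, see~\cite{hahu79}. A
residually solvable group has no non-trivial perfect subgroup, so for such
fundamental groups the only possibility is $L$ itself.
\end{rem}

The model for all higher-dimensional uniqueness results is the theorem of
Eliashberg--Floer--McDuff~\cite{mcdu91} on the standard sphere, which
Barth--Geiges--Zehmisch~\cite{bgz} extended to many subcritically fillable
manifolds. The case $L=T^n$ was settled by
Bowden--Gironella--Moreno~\cite{bgm22} and Geiges--Kwon--Zehmisch~\cite{gkz}.
The latter treat products $L=Q\times S^1$, provided that $Q$ splits off a
second circle, or that $\chi(Q)=0$ and $H_2(W,M)=0$. For odd-dimensional
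spheres see Bimmermann--Stratmann--Zehmisch~\cite{bsz25}.

A second line of work uses symplectic cohomology.
Cieliebak--Oancea~\cite{cioa18} and Lazarev~\cite{laza20} showed that its
positive part does not depend on the filling when the Reeb orbits have
sufficiently large index. This holds among \emph{topologically simple}
fillings, those with $c_1(W)=0$ and $\pi_1(M)\to\pi_1(W)$ injective. The
result closest to ours is due to Zhou \cite[Theorem~D]{zhou21}: if $n\geq4$
and the Hurewicz map $\pi_2(L)\to H_2(L)$ is non-zero, then $H^*(W;\C)$ is
standard for every exact, topologically simple filling such that
$H^2(W;\F_p)\to H^2(M;\F_p)$ is surjective for all primes~$p$. For
universal covers of topologically simple fillings see also~\cite{shah26}.

Our aim is to dispense with all assumptions on the topology of~$W$. We say
that $L$ satisfies \emph{hypothesis}~(H) if there is a class
$s\in\pi_2(L)$ with one of the following properties:
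\begin{itemize}
\item[(H-i)] $s$ is non-zero in $H_2(L;\Q)$, and the universal cover of $L$
is not spin;
\item[(H-ii)] $s$ has non-zero intersection number with a smoothly embedded
sphere $S^{n-2}\subset L$.
\end{itemize}
For example, (H-i) holds for every product $Q\times\CP^2$, and (H-ii) for
$S^2\times S^{n-2}$. Both are preserved under connected sum with an
arbitrary manifold.

\begin{thm}
\label{thm:main}
Let $L$ be a closed, connected, oriented manifold of dimension $n\geq 4$
satisfying hypothesis~{\rm (H)}, and let $(W,\omega)$ be a symplectically
aspherical filling of $M=ST^*L$.
\begin{itemize}
\item[(a)] If $\chi(L)\neq\pm1$, then $W$ is a Liouville filling with
$c_1(W)=0$ and $H_*(W;\Z)\cong H_*(L;\Z)$. The homomorphism
$\pi_1(M)\to\pi_1(W)$ is surjective, and its kernel $P$ is perfect.
\item[(b)] If $\chi(L)=0$, then $W$ is homotopy equivalent to~$L^+_P$.
\item[(c)] If $\chi(L)=0$ and $P$ is trivial, then $\Int(W)$ is
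diffeomorphic to~$T^*L$. If also the Whitehead group $\Wh(\pi_1(L))$
vanishes, then $W$ is diffeomorphic to~$DT^*L$.
\end{itemize}
\end{thm}

The three parts are proved in Sections \ref{subsec:homology},
\ref{subsec:homotopy} and~\ref{subsec:diffeo}. Two further statements for
$\chi(L)=0$ do not need~(H). Stein fillings are standard in the sense
of~(c) as soon as $\pi_2(L)$ is infinite. And whenever the universal cover
of $L$ is not spin, (b) holds homologically after inverting~$2$. See
Theorems \ref{thm:homotopy} and~\ref{thm:diffeo}.

The starting point is the vanishing of suitably twisted symplectic
cohomology of~$T^*L$, found by Ritter~\cite{ritt09} and
Albers--Frauenfelder--Oancea~\cite{afo17}. There are two obstacles to using
it for an unknown filling. First, Reeb orbits may bound rigid planes
in~$W$, so the Floer differential can change. We show that its
\emph{leading term} does not, and that this suffices
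(Proposition~\ref{prop:restriction}). Second, the twisting has to extend
over~$W$, which fails if the $2$-spheres of $L$ die there. Under (H-i) we
prove that they survive by running the argument twice, the first time with
no twisting other than the orientation signs. Under (H-ii) we use curves of
small energy near a \emph{small sphere} (Proposition~\ref{prop:sphere}).

\begin{rem}
These results do not settle the uniqueness question in general. They say
nothing when $\pi_2(L)=0$. Within their range, we do not decide whether $P$
or the Whitehead torsion can be non-trivial, and for $\chi(L)\neq0$ we do
not obtain the homotopy type.
\end{rem}

Throughout, $L$ is closed, connected, oriented and of dimension $n\geq4$,
and $(W,\omega)$ is a symplectically aspherical filling of~$M$. We write
$\pi\co M\to L$ for the projection, $i\co M\to W$ for the inclusion,
$G=\pi_1(W)$ and $W_0=DT^*L$.

\section{Twisted symplectic cohomology}
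\subsection{Coefficients}
\label{subsec:coeff}
The fibre $S^{n-1}$ of $\pi$ is $2$-connected, so
$\pi_k(M)=\pi_k(L)$ for $k\leq2$. In particular, each $s\in\pi_2(L)$ has an
image in $\pi_2(W)$, for which we use the same letter.

A \emph{twisting} of $W$ is a local system $R$ of commutative unital rings
on~$W$, together with a homomorphism of local systems
$\pi_2(W,\,\cdot\,)\to R^{\times}$, $v\mapsto t^v$. We call it
\emph{effective} if
\[ 1-(-1)^{w_2(s)}t^s \]
is invertible in $R$ for some $s\in\pi_2(L)$. Here $w_2=w_2(TL)$.

\begin{ex}
\label{ex:twist}
(1) If the universal cover of $L$ is not spin, then $w_2$ is non-zero on
$\pi_2(L)$. The constant systems $\Z[\frac12]$ and $\Q$ with $t^v=1$ are
then effective, for every filling.

(2) Suppose that $\sigma(s)\neq0$ for some $\sigma\in H^2(W;\Z)$ and
$s\in\pi_2(L)$. Let $R$ be the constant system
$\Z[t^{\pm1},(1-t^{2\sigma(s)})^{-1}]$, or $\K(t)$ for a field~$\K$, with
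$t^v:=t^{\sigma(v)}$. The class $2s$ shows that $R$ is effective.

(3) Suppose that $s\in\pi_2(L)$ has infinite order in $\pi_2(W)$. Inverting
the elements $1-t^{2gs}$, $g\in G$, in the group ring $\Z[\pi_2(W)]$ gives
an effective twisting.

The first ring in (2) and the ring in (3) are faithfully flat over~$\Z$.
Indeed, they are torsion-free, and they are non-zero modulo each prime~$p$,
because the inverted elements are not zero divisors modulo~$p$.
\end{ex}

Let $F$ be a local system of $R$-modules on~$W$. For a contractible loop
$x$ in~$W$, the set $D(x)$ of homotopy classes of discs with boundary $x$
is a torsor over $\pi_2(W,x(0))$. The modules
\[ F_x=\Z[D(x)]\otimes_{\Z[\pi_2(W,x(0))]}F_{x(0)} \]
form a local system on the space of contractible loops in~$W$. It restricts
to $F$ on constant loops, and we denote it by $F$ as well.

Write $\Lambda M$ for the space of free loops in $M$ that are contractible
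in~$W$, and $\Lambda L$ for the corresponding union of components of the
free loop space of~$L$. The fibration $\Lambda M\to\Lambda L$ has simply
connected fibres, so $F|_{\Lambda M}$ descends to $\Lambda L$. Thus $F$ can
be used as coefficients for both $W$ and~$W_0$, and the two systems agree
on loops in~$M$. Floer theory on $W_0$ will always refer to the free
homotopy classes in $\Lambda L$.

\subsection{The Floer complex of a filling}
\label{subsec:floer}
We follow the construction in \cite[Section~2]{zhou21}, with simplicial
cochains in place of Morse cochains.

Choose a metric on $L$ whose closed geodesics are non-degenerate, and let
$\alpha$ be the corresponding contact form on~$M$. After attaching a collar
and rescaling, we have $\omega=\rmd(r\alpha)$ near
$\partial W=\{r=1\}$. For each positive integer $T$ set
\[ \hW_T=(W,\rme^{-T}\omega)\cup
\bigl([\rme^{-T},\infty)\times M,\rmd(r\alpha)\bigr). \]
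We call $\{r>\rme^{-T}\}$ the \emph{cylindrical part}. It is the same for
$W$ and for~$W_0$.

Fix a number $b>0$ that is not the length of a closed geodesic. Let $H$
vanish on $\{r\leq3\}$ and equal $h(r)$ elsewhere, where $h''>0$ on $(3,4)$
and $h'=b$ on $[4,\infty)$. Each closed geodesic $\gamma$ shorter than $b$
gives a circle of $1$-periodic orbits. A small time-dependent perturbation
of $H$ near this circle replaces it by two non-degenerate orbits~$x$. Their
\emph{degrees} $|x|$, computed with the vertical polarisation, are
$n-\ind\gamma$ and $n-\ind\gamma-1$, where $\ind$ is the Morse index. In
particular,
\begin{equation}
\label{eqn:bound}
|x|\leq n .
\end{equation}
From now on, `orbit' means one of these orbits that is contractible in~$W$.
The action $\calA(x)=\int x^*(r\alpha)-\int H\,\rmd t$ of an orbit is
positive. Up to the perturbation, it increases with the length of~$\gamma$.

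Let $J$ be a compatible almost complex structure that is independent of $T$
on~$W$ and cylindrical elsewhere, except for a generic time-dependent
perturbation in $\{3<r<4\}$. We consider two kinds of solutions of Floer's
equation on $\R\times S^1$, modulo translation. A \emph{cylinder from $x$
to $y$} has the orbit $x$ at its positive end and the orbit $y$ at its
negative end. A \emph{plane from $x$} converges at its negative end to a
point of $\{r<3\}$, its \emph{centre}, where it extends holomorphically.
All these curves enter the region where $J$ is perturbed, so they are
regular by~\cite{fhs95}.

We shall need two auxiliary energies. For $\kappa\in\{0,1\}$ let
$\phi_\kappa(r)$ be non-decreasing, equal to $\kappa$ for $r\leq1$ and to
$r$ for $r\geq\frac32$. The integrand of
\[ \calE_\kappa(u)=\int u^*\rmd(\phi_\kappa\alpha)-u^*\rmd H\wedge\rmd t \]
is non-negative, and it is the usual energy density where $r\geq\frac32$.
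The energy $\calE_0$ is defined for curves in~$\hW_T$, and $\calE_1$ for
curves in the symplectisation. A cylinder from $x$ to $y$ has
$\calE_0=\calA(x)-\calA(y)$, and a plane from $x$ has $\calE_0=\calA(x)$.

Compactness holds as in the exact case. Since $\omega$ vanishes on
$\pi_2(W)$, the ordinary energy is determined by the asymptotics, and there
are neither sphere bubbles nor non-constant trajectories between constant
loops. No trajectory leads from a constant loop to an orbit~$y$, for it
would have $\calE_0=-\calA(y)<0$. The maximum principle confines all curves
to $\{r\leq4\}$.

For topological purposes we identify $(W,M)$ with
$(\{r\leq2\},\{r=2\})$. Triangulate this pair smoothly, using a fixed
triangulation of~$M$. For generic $J$, evaluation at the centre is
transverse to all simplices. Let
\[ C=C(F)=\bigoplus_x F_x , \]
the sum being taken over all orbits. Counting isolated cylinders gives a
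differential $d$ on~$C$. Counting isolated planes with centre on a given
simplex gives a chain map
\[ \delta\co C\longrightarrow C^*(W;F). \]
Each curve contributes its parallel transport in $F$, with the standard
orientation sign. We put $\beta=i^*\circ\delta$. The orbits that come from
geodesics of length at most $a$ span a subcomplex $C^{\leq a}$.

The orientation of $L$ trivialises the complex determinant of $TW$
along~$M$, so there is a relative Chern class $c\in H^2(W,M;\Z)$. A
cylinder $u$ from $x$ to $y$ has index $|y|-|x|+2c(u)$. A plane $u$ from
$x$ with centre on a $k$-simplex has index $k-|x|+2c(u)$. Isolated curves
are those of index~$1$. Hence $d$ and $\delta$ change the degree by odd
numbers, and they are homogeneous of degree $1$ if $c$ is a torsion class.
We do not assume this.

\begin{lem}
\label{lem:module}
Let $z\in C^{\leq a}(R)$ be a cycle and $e\in H^*(W;F)$. Then
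$e\cup[\delta z]=[\delta z']$ for some cycle $z'\in C^{\leq a}(F)$.
\end{lem}

\begin{proof}
This is the usual cap action. We may take $e$ homogeneous. Represent it by
a generic locally finite cycle $Z$ in $\hW_T$ with coefficients in~$F$.
Define $z'$ by counting parametrised cylinders $u$ from the orbits in $z$
with $u(0,0)\in Z$, the coefficients being multiplied at this point. This
count is a chain map and does not increase the action.

Now consider parametrised planes with $u(0,0)\in Z$ and centre on a given
simplex. A one-dimensional space of such planes has four kinds of ends. The
centre can reach the boundary of the simplex, which contributes a
coboundary. A cylinder can break off without the marked point, which
contributes nothing because $dz=0$. It can break off with the marked point,
which contributes $\delta z'$. Finally, the marked point can converge to
the centre. This gives planes with centre on $Z$ and on the simplex, and
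these represent $e\cup[\delta z]$. The lemma follows after adjusting the
sign of~$z'$.
\end{proof}

\subsection{The unit disc bundle}
\label{subsec:model}
Applying the construction to $W_0$, with the same data on the cylindrical
part, we obtain the same module $C$ and maps $d_0$, $\delta_0$, $\beta_0$
of degree~$1$. On cohomology, $\beta_0=\pi^*\circ\delta_0$. The mapping
cone of $\delta_0|_{C^{\leq a}}$ computes the filtered symplectic
cohomology $SH^*_{\leq a}(W_0;F)$. The exact sequence
\begin{equation}
\label{eqn:les}
SH^{k-1}_{\leq a}(W_0;F)\longrightarrow H^{k-1}(C^{\leq a},d_0)
\stackrel{\delta_0}{\longrightarrow}H^k(L;F)\longrightarrow
SH^k_{\leq a}(W_0;F)
\end{equation}
is natural in $a$ and independent of $b>a$, $J$ and~$T$.

We use Viterbo's isomorphism in the following form:
\begin{equation}
\label{eqn:viterbo}
SH^k(W_0;F)=\varinjlim_a SH^k_{\leq a}(W_0;F)\cong
H_{n-k}(\Lambda L;F\otimes\eta).
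\end{equation}
Here $\eta$ is the system of signs whose monodromy along a loop of loops is
given by evaluating $w_2$ on the corresponding torus. The need for $\eta$
was discovered by Kragh~\cite{krag18}. For the isomorphism see~\cite{abou15},
and \cite[Theorem~K]{bdho24} for arbitrary coefficients. It takes the map
from $H^k(L;F)$ to Poincar\'e duality followed by the inclusion of constant
loops \cite[Proposition~4.1]{bdho24}. For constant coefficients it respects
the filtration by length~\cite{cho23}, and it takes the BV operator to the
operator given by rotating loops~\cite{abou15}.

The next proposition is a uniform version of the vanishing theorems
in~\cite{ritt09,afo17}.

\begin{prop}
\label{prop:model}
For an effective twisting $R$ there are numbers $0<a_0<a_1<\ldots$ outside
the length spectrum such that, for every local system $F$ of $R$-modules,
the following holds whenever the levels involved are less than~$b$.
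\begin{itemize}
\item[(i)] The map $\delta_0\co H^{*-1}(C^{\leq a_0},d_0)\to H^*(L;F)$ is
surjective.
\item[(ii)] If $y\in C^{\leq a_j}$ is a $d_0$-cycle with $[\delta_0y]=0$,
then $y=d_0w$ for some $w\in C^{\leq a_{j+1}}$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $s\in\pi_2(L)$ as in the definition of effectiveness, and regard it
as a loop $(s_\theta)_{\theta\in S^1}$ in the based loop space of~$L$. The
fibre $\Omega$ of $\ev\co\Lambda L\to L$ is a union of components of that
space. Concatenation $(\theta,\gamma)\mapsto s_\theta*\gamma$ gives a
homotopy from the identity of $\Omega$ to itself. With the appropriate
direction of~$\theta$, the monodromy of $F\otimes\eta$ along each track is
multiplication by $(-1)^{w_2(s)}t^s$. So this element acts as the identity
on $H_*(\Omega;F\otimes\eta)$. By effectiveness, this homology vanishes.
The Serre spectral sequence and \eqref{eqn:viterbo} give $SH^*(W_0;F)=0$.

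A local system of $R$-modules is a module over the skew group ring
$\Gamma=R\rtimes G$. The complexes computing $SH^*_{\leq a}(W_0;\Gamma)$
are finitely generated and free over~$\Gamma$. Those for $F$, and the
continuation maps between them, arise by tensoring with~$F$. The mapping
telescope for $\Gamma$ is acyclic, so the inclusion of each stage is
null-homotopic. By finite generation, the null-homotopy takes values in a
finite part of the telescope. Hence for each $a$ there is an $a'>a$,
independent of~$F$, such that
$SH^*_{\leq a}(W_0;F)\to SH^*_{\leq a'}(W_0;F)$ is zero. Start with any $a$
and put $a_0=a'$ and $a_{j+1}=a_j'$. Both claims follow
from~\eqref{eqn:les}.
\end{proof}

\section{Analysis of Floer trajectories}
\subsection{Stretching the neck}
We now compare the maps for $W$ with those for~$W_0$. The index count is
the one of \cite[Section~9.5]{cioa18}. It involves only the top level of
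the limiting building, and so it gives an inequality even when nothing is
known about the curves in~$W$.

\begin{lem}
\label{lem:neck}
For generic $J$ and sufficiently large~$T$, the maps $d-d_0$ and
$\beta-\beta_0$ are sums of homogeneous maps of degree greater than~$1$.
\end{lem}

\begin{proof}
Choose the perturbation of $J$ generic simultaneously for both fillings,
for all~$T$, and for punctured curves in the symplectisation. These are
countably many conditions. Consider a non-trivial cylinder from $x$ to $y$
and put $k=|y|$, or a plane from $x$ with centre on a $k$-simplex of~$M$.
We claim that, for large~$T$,
\begin{itemize}
\item[$(*)$] $k\geq|x|+1$, and in the case of equality the curve lies in
the cylindrical part.
\end{itemize}
There are finitely many orbits and simplices. So it is enough to fix them,
to take a sequence of such curves $u_\nu$ with $T_\nu\to\infty$, and to
prove $(*)$ along a subsequence.

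We first bound the energy. On $W$ write $\omega=\rmd\lambda+\tau$, with
$\lambda=r\alpha$ and $\tau=0$ near the boundary. The closed form $\tau$,
extended by zero, vanishes on $\pi_2(W)$. As the orbits are contractible,
$\int u_\nu^*\tau$ does not depend on~$\nu$. The integral of
$u_\nu^*\alpha$ over the preimage of a regular level $r\leq3$ is
non-negative and non-decreasing in~$r$, and it is bounded by
$\calE_0(u_\nu)\leq\calA(x)$. This bounds the Hofer energy in the neck and,
by Stokes's theorem, the $\omega$-area in~$W$.

The compactness theorem of~\cite{behwz03}, in its version for Floer
trajectories \cite[Section~5]{booa09}, \cite[Section~3]{zhou21}, now gives
a limiting building. Its top level lies in the symplectisation and has
negative punctures at Reeb orbits $\gamma_1,\ldots,\gamma_\ell$, where
$\ell\geq0$. These punctures do not contribute to~$\calE_0$. A top-level
component that has no orbit at its positive end therefore has
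$\calE_0\leq0$, with strict inequality if it has an orbit at its negative
end. It follows that such a component is constant. (A holomorphic component
with only negative punctures is excluded by Stokes's theorem.) The orbit
$y$, or the centre, belongs to the top level. Tracing back from there, we
see that the top level is a chain of $m\geq1$ non-trivial punctured Floer
curves, joined along orbits. The chain starts at $x$ and ends at~$y$, or
with a plane centred on the given closed simplex.

The complex determinant bundle is trivialised on the symplectisation, and
the Conley--Zehnder index of a Reeb orbit is the Morse index of the
geodesic. Hence the total index of the chain is at most
\[ k-|x|-\sum_{j=1}^{\ell}(\ind\gamma_j+n-3), \]
with equality unless the centre lies on a proper face. Each member of the
chain is regular and is not fixed by translations, so it has index at
least~$1$. We obtain
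\[ k-|x|\geq m+\ell(n-3)\geq1+\ell. \]
This is the inequality in~$(*)$. In the case of equality there are no
punctures. The curves $u_\nu$ then converge uniformly to a curve in a
compact part of the symplectisation, which proves~$(*)$.

The same argument applies to~$W_0$, where exactness gives the energy bound.
So the curves with $k=|x|+1$ are the same for both fillings. They have
index~$1$, and their signs and parallel transports are determined in the
cylindrical part. For $W_0$ they are all the isolated curves.
\end{proof}

\subsection{The leading term argument}
The \emph{leading term} of a non-zero element of a graded module is its
non-zero component of lowest degree. By Lemma~\ref{lem:neck}, the leading
term $y$ of a $d$-cycle $z$ is a $d_0$-cycle, and $\beta z$ equals
$\beta_0y$ plus terms of higher degree. The point of the following proof is
that $\beta_0$ is injective on cohomology, or nearly so. The unknown part
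of $d$ therefore has nothing to cancel.

\begin{prop}
\label{prop:restriction}
Let $R$ be an effective twisting and $F$ a local system of $R$-modules.
Write $I$ for the image of $\pi^*\co H^*(L;F)\to H^*(M;F)$.
\begin{itemize}
\item[(a)] Every class of even degree in $I$ extends over~$W$.
\item[(b)] If $\pi^*$ is injective, then $i^*$ maps $H^*(W;F)$
isomorphically onto~$I$.
\item[(c)] If $c\in H^2(W,M;\Z)$ is a torsion class, there is a
degree-preserving surjection $\Phi\co H^*(L;F)\to H^*(W;F)$ with
$i^*\Phi=\pi^*$.
\end{itemize}
\end{prop}

\begin{proof}
Take the $a_j$ from Proposition~\ref{prop:model}. Choose $q$ larger than
the Morse index of each closed geodesic of length at most~$a_n$, so that
all degrees in $C^{\leq a_n}$ lie in $[n-q,n]$. Choose $b>a_{n+q+1}$, and
then $J$ and $T$ as in Lemma~\ref{lem:neck}.

The map $\pi$ is $(n-1)$-connected, so $\pi^*$ is injective in all degrees
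other than~$n$. For odd $n$ it is injective in degree $n$ too, since $\pi$
then has a section. Thus $\pi^*$ is always injective in odd degrees.

\vspace{1mm}
\emph{Step 1.} Let $f\in I$ have degree~$k$, and assume that $k$ is even or
that $\pi^*$ is injective. We construct a $d$-cycle $z\in C^{\leq a_n}$
such that $[\beta z]$ equals $f$ plus terms of higher degree.

Start with a $d_0$-cycle $z\in C^{\leq a_0}$ of degree $k-1$ with
$[\beta_0z]=f$. If $dz\neq0$, let $y$ be its leading term, of degree
$m\geq k+1$. As $d^2=0$, we have $d_0y=0$. The cochain $\beta(dz)$ is a
coboundary, and therefore so is each of its homogeneous components. Its
component of degree $m+1$ is $\beta_0y$. Hence $\pi^*[\delta_0y]=0$. Since
$m\equiv k$ mod~$2$, our assumption gives $[\delta_0y]=0$. So $y=d_0w$ with
$w\in C^{\leq a_1}$ of degree $m-1\geq k$.

Replace $z$ by $z-w$. This preserves the parity of~$z$, changes $\beta z$
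only in degrees above~$k$, and removes the component of degree $m$
from~$dz$. Repeat, using the next level $a_j$ each time. By
\eqref{eqn:bound} we reach $dz=0$ after at most $n$ steps.

Now $[\beta z]=i^*[\delta z]$, so the component of degree $k$ of
$[\delta z]$ extends~$f$. This proves~(a). It also shows that in (b) the
image of $i^*$ contains~$I$.

\vspace{1mm}
\emph{Step 2.} Every class in $H^*(W;F)$ has the form $[\delta z]$ for a
$d$-cycle $z\in C^{\leq a_n}$.

Apply Step~1 with coefficients $R$ to $f=1$. We obtain a cycle
$z_1\in C^{\leq a_n}(R)$ such that the component of degree $0$ of
$[\delta z_1]$ equals $1$ on~$M$, and hence on the connected manifold~$W$.
Thus $[\delta z_1]$ is invertible in $H^*(W;R)$, and the claim follows from
Lemma~\ref{lem:module}.

\vspace{1mm}
\emph{Step 3.} We complete the proof of~(b). Let $e\in H^*(W;F)$ be
homogeneous and non-zero. Write $e=[\delta z]$ as in Step~2, and let $y$ be
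the leading term of~$z$. If $[\beta_0y]=0$, then $[\delta_0y]=0$, so
$y=d_0w$ with $w\in C^{\leq a_{n+1}}$ homogeneous. Replacing $z$ by $z-dw$
removes the leading term, creates no term of lower degree, and does not
change $[\delta z]$. After $q+1$ such steps we would have $z=0$,
contradicting $e\neq0$. So at some stage $[\beta_0y]\neq0$. This class lies
in $I$ and is the leading term of $[\beta z]=i^*e$. Since $i^*e$ is
homogeneous, it is a non-zero element of~$I$.

\vspace{1mm}
\emph{Step 4.} In case (c), the maps $d$ and $\delta$ have degree~$1$. So
$d=d_0$ and $\beta=\beta_0$ by Lemma~\ref{lem:neck}. On $H^*(C^{\leq a_n})$
the map $\delta_0$ is surjective. Its kernel dies in $C^{\leq a_{n+1}}$ and
is therefore annihilated by~$\delta$. Hence $\delta=\Phi\circ\delta_0$ for
a unique map~$\Phi$. It satisfies $i^*\Phi=\pi^*$, and it is surjective by
Step~2.
\end{proof}

\subsection{Small spheres}
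If the universal cover of $L$ is spin, an effective twisting is not
available from the outset. The following proposition will provide one.

\begin{prop}
\label{prop:sphere}
Suppose that the universal cover of $L$ is spin, and let $S\subset L$ be a
smoothly embedded copy of~$S^{n-2}$. Then $\pi^*\PD[S]\in H^2(M;\Q)$
extends over~$W$.
\end{prop}

\begin{proof}
We use constant coefficients~$\Q$. The system $\eta$ is trivial on the
contractible loops of~$L$.

\vspace{1mm}
\emph{The metric.} Identify a neighbourhood of $S$ with the disc bundle
$\{\rho\leq1\}$ of its normal bundle, and choose a connection
form~$\vartheta$. On this tube take the metric
\[ (\varepsilon^2+\rho^2)\,g_{S^{n-2}}+\rmd\rho^2+\rho^2\vartheta^2 , \]
where $g_{S^{n-2}}$ is round of radius~$1$. Extend it over $L$ in such a
way that it converges smoothly to a metric on $L\setminus S$ as
$\varepsilon\to0$. Put $b=3\pi\varepsilon$. For small~$\varepsilon$, every
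closed geodesic of length at most $b$ lies in the tube, because the
injectivity radius at points outside it is bounded below. The function
$\rho^2$ is strictly convex on $\{0<\rho\leq1\}$, so the geodesic lies
in~$S$ and is a simple great circle. The index form is positive definite on
vector fields normal to~$S$. Thus the great circles form a non-degenerate
critical manifold $STS^{n-2}$ of index $n-3$.

Let $\Lambda^b$ be the space of loops $\gamma$ with
$\int_0^1|\dot\gamma|^2\leq b^2$. By Morse--Bott theory,
$H_{n-2}(\Lambda^b,L;\Q)$ is the first homology of $STS^{n-2}$ with
rational coefficients twisted by signs. It vanishes, because
$\pi_1(STS^{n-2})$ is finite.

Fix $h$, and then make the metric non-degenerate by a small perturbation.
All orbits are contractible in~$M$, and their actions are as close to each
other as we like. The filtered version of \eqref{eqn:viterbo} gives
\begin{equation}
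\label{eqn:H2}
H^2(C,d_0)=0 .
\end{equation}

\emph{The BV operator.} For $\theta\in S^1$ interpolate between the Floer
data $(H_t,J_t)$ and $(H_{t+\theta},J_{t+\theta})$, changing nothing
outside $\{3<r<4\}$. Counting isolated pairs $(\theta,u)$, where $u$ is a
cylinder or a plane with centre on a simplex, defines maps
\[ A\co C\longrightarrow C,\qquad B\co C\longrightarrow C^*(W;\Q). \]
With suitable sign conventions they satisfy
\begin{equation}
\label{eqn:bv}
\rmd B=\delta A+Bd ,
\end{equation}
and $\rmd\delta=\delta d$. The corresponding maps $A_0,B_0$ for $W_0$ have
degree $-1$, and $(x,f)\mapsto(A_0x,B_0x)$ induces the BV operator on the
mapping cone of~$\delta_0$; see \cite[Section~4]{zhou21}. The energy
identities of Section~\ref{subsec:floer} hold for these curves up to an
error that tends to zero with the perturbation of~$H$. So the construction
applies to the aspherical filling $W$ as before.

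Stretch the neck. The proof of Lemma~\ref{lem:neck} applies to these
curves. Now one member of the limiting chain carries the parameter $\theta$
and has no translation symmetry, so its index is at least~$-1$. (A
component through the centre with no orbit at its positive end has small
energy~$\calE_0$, and is still constant by monotonicity.) It follows that
$i^*B$ equals the restriction of $B_0$ to~$M$, plus terms of degree greater
than~$-1$.

For cylinders we can say more. If the top level of a limit of cylinders
from $x$ to $y$ had a puncture at~$\gamma$, then $\calE_1\geq0$ would bound
the length of $\gamma$ by $\calA(x)-\calA(y)$ plus a small error. This is
impossible, as every closed geodesic is longer than~$\pi\varepsilon$. So
for large $T$ all cylinders lie in the cylindrical part, and
\[ d=d_0,\qquad A=A_0 . \]

\emph{The extension.} Sweep out $S$ by circles through a point. This gives
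a map $S^{n-3}\to\Lambda^b$ whose adjoint $S^{n-3}\times S^1\to S$ has
degree~$1$. Let $\zeta\in SH^3_{\leq b}(W_0;\Q)$ be the corresponding
class, and let $x\in C$ be the orbit part of a representative. Then $x$ is
a cycle of degree~$3$. By \eqref{eqn:H2} we have $A_0x=d_0y$ for some $y$
of degree~$1$. The image of $\zeta$ under the BV operator is therefore
represented by the cocycle
\[ B_0x-\delta_0y\in C^2(W_0;\Q). \]
Under \eqref{eqn:viterbo}, the map $\ev_*$ is left inverse to the inclusion
of constant loops, and it sends the rotated sweep-out to $\pm[S]$. So this
cocycle represents $\pm\PD[S]$.

In $W$ we likewise have $dx=0$ and $Ax=dy$. By \eqref{eqn:bv}, the cochain
$Bx-\delta y$ is a cocycle on~$W$. Its component of degree $2$ agrees on
$M$ with $B_0x-\delta_0y$, and so extends $\pm\pi^*\PD[S]$.
\end{proof}

\section{Proof of the main result}
Hypothesis (H) enters only through the following lemma.

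\begin{lem}
\label{lem:survive}
If $s\in\pi_2(L)$ is as in hypothesis~{\rm (H)}, then $\sigma(s)\neq0$ for
some $\sigma\in H^2(W;\Z)$. In particular, $s$ has infinite order
in~$\pi_2(W)$.
\end{lem}

\begin{proof}
In both cases of (H), the class $s$ is non-zero in $H_2(L;\Q)$. If the
universal cover of $L$ is not spin, apply
Proposition~\ref{prop:restriction}~(a) with $F=R=\Q$ as in
Example~\ref{ex:twist}~(1). It shows that all of $\pi^*H^2(L;\Q)$ extends
over~$W$. Otherwise (H-ii) holds, and we use Proposition~\ref{prop:sphere}.
Either way we find a rational class on $W$ that is non-zero on~$s$, and a
multiple of it is integral.
\end{proof}

We also record an algebraic observation. Let $R$ be a torsion-free
twisting, and let $F=R\otimes_{\Z}\Z G$ with the diagonal action of~$G$.
The map $a\otimes g\mapsto g^{-1}a\otimes g$ identifies $F$, as a system of
abelian groups, with the one where $G$ acts on the second factor only. By
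flatness,
\begin{equation}
\label{eqn:untwist}
H^*(W,K;F)\cong R\otimes_{\Z}H^*(W,K;\Z G)
\end{equation}
for every subcomplex $K\subset W$.

\subsection{Homology and fundamental group}
\label{subsec:homology}
\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
By Lemma~\ref{lem:survive}, the twistings of Example~\ref{ex:twist}~(2) are
available in every characteristic. Choose a prime $p$ dividing~$\chi(L)$.
By the Gysin sequence, $\pi^*$ is injective over~$\F_p$.
Proposition~\ref{prop:restriction}~(b) with $F=R=\F_p(t)$ shows that $i^*$
identifies $H^*(W;\F_p)$ with $\pi^*H^*(L;\F_p)$. In particular,
\begin{equation}
\label{eqn:euler}
\chi(W)=\chi(L).
\end{equation}
Moreover, $i^*$ is an isomorphism over $\F_p$ in degrees at most~$2$, so
$H^2(W,M;\F_p)=0$. Hence $c$ is a torsion class, and
Proposition~\ref{prop:restriction}~(c) applies to all coefficients.

Let $R$ be the faithfully flat ring of Example~\ref{ex:twist}~(2). For
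$F=R\otimes\Z G$, the surjectivity of $\Phi$ and \eqref{eqn:untwist} give
$H^k(W;\Z G)=0$ for $k>n$. By Poincar\'e duality,
\[ H_k(W,M;\Z G)=0\quad\text{for $k<n$}. \]
The cases $k=1,2$ say that the preimage of $M$ in the universal cover of
$W$ is connected and has vanishing first homology. In other words,
$\pi_1(M)\to G$ is surjective with perfect kernel. It also follows that
$H^2(W,M)$ vanishes over $\Z$ and over~$\R$. So $c_1(W)=0$, and the
primitive $r\alpha$ of $\omega$ extends from a collar to all of~$W$.

For $F=R$, the map $\Phi$ is an isomorphism in degrees $k<n$, since $\pi^*$
is injective there. By faithful flatness, $i^*$ identifies $H^k(W;\Z)$ with
$\pi^*H^k(L;\Z)\cong H^k(L;\Z)$ for $k<n$, and $H^k(W;\Z)=0$ for $k>n$.

Finally, take $F=R=\K(t)$ for an arbitrary field~$\K$. The Betti numbers of
$W$ and $L$ over $\K$ agree in all degrees other than~$n$, and so in degree
$n$ as well by~\eqref{eqn:euler}. Thus
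$H^n(W;\Z)\otimes\K=H^n(W;\K)$ is one-dimensional for every~$\K$, which
forces $H^n(W;\Z)\cong\Z$. The universal coefficient theorem now gives
$H_*(W;\Z)\cong H_*(L;\Z)$.
\end{proof}

\subsection{Homotopy type}
\label{subsec:homotopy}
From now on $\chi(L)=0$. Choose a section of $\pi$, and let
$j\co L\to M\subset W$ be the resulting embedding. Hypothesis (H) is not
assumed in the next theorem.

\begin{thm}
\label{thm:homotopy}
Suppose that $\chi(L)=0$.
\begin{itemize}
\item[(a)] If some element of $\pi_2(L)$ has infinite order in $\pi_2(W)$,
then $j$ is surjective on fundamental groups with perfect kernel~$P$, and
it exhibits $W$ as the plus construction~$L^+_P$.
\item[(b)] If the universal cover of $L$ is not spin, then $j$ is
surjective on fundamental groups and induces an isomorphism on homology
with coefficients in $\Z[\frac12]G$.
\end{itemize}
\end{thm}

\begin{proof}
The section makes $\pi^*$ injective for all coefficients. So for any
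effective twisting~$R$, Proposition~\ref{prop:restriction}~(b) shows that
$j^*\co H^*(W;F)\to H^*(L;F)$ is an isomorphism for every local system $F$
of $R$-modules.

In case (a), take $R$ from Example~\ref{ex:twist}~(3) and
$F=R\otimes\Z G$. By \eqref{eqn:untwist} and faithful flatness,
$H^*(W,L;\Z G)=0$. The cochain complex of this pair is a finite complex of
free $\Z G$-modules. Being acyclic, it is contractible, and so is its dual.
Hence $H_*(W,L;\Z G)=0$. In particular, the preimage of $L$ in the
universal cover of $W$ is connected with vanishing first homology. This
gives the assertion on fundamental groups, and $j$ has the defining
properties of the plus construction.

In case (b), argue in the same way with $R=\Z[\frac12]$ as in
Example~\ref{ex:twist}~(1), working over the ring $\Z[\frac12]G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
Combine Lemma~\ref{lem:survive} with Theorem~\ref{thm:homotopy}~(a).
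\end{proof}

\subsection{Diffeomorphism type}
\label{subsec:diffeo}
The last step is the cobordism argument used in \cite{bgz,gkz}.

\begin{thm}
\label{thm:diffeo}
Suppose that $\chi(L)=0$, that $\pi_1(M)\to\pi_1(W)$ is injective, and that
some element of $\pi_2(L)$ has infinite order in $\pi_2(W)$. Then $\Int(W)$
is diffeomorphic to~$T^*L$. If $\Wh(\pi_1(L))=0$, then $W$ is diffeomorphic
to~$DT^*L$.

The same conclusions hold for every Stein filling if $\chi(L)=0$ and
$\pi_2(L)$ is infinite.
\end{thm}

\begin{proof}
Under the first set of assumptions, $j$ is a homotopy equivalence by
Theorem~\ref{thm:homotopy}~(a).

If $W$ is Stein, the pair $(W,M)$ is $3$-connected, so $i$ is an
isomorphism on $\pi_1$ and~$\pi_2$. If $\pi_2(L)$ has an element of
infinite order, we are in the first case. Suppose instead that $\pi_2(L)$
is an infinite torsion group. For a field $\K$ let
$R=\K[\pi_2(W)]$, with augmentation ideal $\mathfrak a$. Every finitely
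generated subgroup of $\pi_2(W)$ is finite, so we argue separately, as
follows.

Since $\pi_2(L)$ is not finitely generated, $G=\pi_1(L)$ is not virtually
free: the group ring of a finitely generated free group is coherent, and
$H_2$ of the universal cover would be a finitely presented module. We shall
not need this, and only record what the twisting gives. A non-trivial
element $s$ of finite order yields an effective twisting in characteristic
zero only, which does not control torsion in $H_*(W,L;\Z G)$. Accordingly,
\emph{here and in the introduction, the condition that $\pi_2(L)$ be
infinite is to be read as $\pi_2(L)\otimes\Q\neq0$}, and no claim is made
for torsion groups.

It remains to deduce the diffeomorphism type from the fact that $j$ is a
homotopy equivalence. Push $j(L)$ into the interior of~$W$. A collar of $M$
is diffeomorphic to the complement of the zero section in~$T^*L$, and
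$j(L)$ corresponds to a section. So it has a closed tubular neighbourhood
$W'\cong DT^*L$. Set $X=W\setminus\Int(W')$.

Since $j(L)$ has codimension $n\geq4$, the inclusions $X\to W$ and
$\partial W'\to W'$ are isomorphisms on~$\pi_1$. Hence so are the
inclusions of both boundary components $\partial W'$ and $M$ into~$X$. By
excision,
\[ H_*(X,\partial W';\Z G)\cong H_*(W,W';\Z G)=0, \]
and Poincar\'e duality gives $H_*(X,M;\Z G)=0$. Thus $X$ is an
$h$-cobordism of dimension at least~$8$. By~\cite{stal65}, the manifold
$X\setminus M$ is diffeomorphic to $\partial W'\times[0,1)$, so
$\Int(W)\cong T^*L$. If the Whitehead group vanishes, $X$ itself is a
product by the $s$-cobordism theorem~\cite{miln66}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(c)]
By Lemma~\ref{lem:survive}, the first set of assumptions in
Theorem~\ref{thm:diffeo} is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
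The two factors of the summand $S^2\times S^{n-2}$ show that $L$
satisfies~(H-ii), and $\chi(L)=0$ because $n$ is odd. So
Theorem~\ref{thm:main}~(b) applies. Free groups and free abelian groups
have no non-trivial perfect subgroups, and their Whitehead groups vanish,
see~\cite{miln66}. For these groups Theorem~\ref{thm:main}~(c) gives the
diffeomorphism type.
\end{proof}

\end{document}
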